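\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{query}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\low}{\mathrm{low}_3}
\newcommand{\Clear}{\operatorname{Clear}}

\begin{document}

\title[Two-Quantifier Sentences over $\Delta^0_2$ Enumeration Degrees]{Deciding Two-Quantifier Sentences over $\Delta^0_2$ Enumeration Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\forall\exists$-theory of the $\Sigma^0_2$ enumeration degrees as a partial order. We give an algorithm that decides every $\forall\exists$ sentence when the universal variables range over $\Delta^0_2$ degrees with incomplete join. The algorithm comes from a classification. The obstructions to extending a finite semilattice of such degrees are controlled by its $\low$ elements together with a closure operator that fixes them, and every abstract pattern of this kind, on every finite lattice, can be realized. We also decide, with no restriction on the degrees, the extension problem for an arbitrary finite partial order and any family of one-point extensions in which the new point has one lower cover. This had been solved for antichains.
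\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the partial order of the enumeration degrees of $\Sigma^0_2$ sets. Its least element is $0_e$ and its greatest is $0'_e$. The existential theory of $\D$ is decidable, and Kent \cite{kent} proved that the three-quantifier theory is not. The level in between is open. It amounts to the following problem: given a finite partial order $\mathcal P$ and finite extensions $\mathcal Q_0,\dots,\mathcal Q_n$, does every embedding of $\mathcal P$ into $\D$ extend to some $\mathcal Q_i$?

Lempp, Slaman and Sorbi \cite{lss} solved the case $n=0$, and Lempp and Sorbi \cite{ls} showed that every finite lattice embeds into $\D$. Work on the general case has centered on the following obstruction.

\begin{defn}
Degrees $a,b\in\D$ form an \emph{Ahmad pair} $(a,b)$ if $a\nleq b$ and every $x<a$ is below $b$.
\end{defn}

Ahmad (see \cite{al}) built such pairs and showed that none is symmetric. Goh, Lempp, Ng and Soskova \cite{glns} proved that a right half is never a left half. They have also announced \cite{antichain} a solution of the problem above when $\mathcal P$ is an antichain and each $\mathcal Q_i$ adds one point below some of its elements. Kalimullin, Lempp, Ng and Yamaleev \cite{klny} proved that an Ahmad pair has incomplete join. Recently Ravishankar \cite{rav} showed that left halves are $\low$ while right halves are $\mathrm{high}_2$, and deduced several new true $\forall\exists$ sentences.

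A decision procedure needs the complete list of such restrictions, including the ways in which Ahmad pairs interact with meets, joins and extensions by several points. We find this list for $\Delta^0_2$ degrees with incomplete join.

\begin{thm}\label{thm:main}
There is an algorithm that decides, for a quantifier-free formula $\varphi(\bar p,\bar x)$ in the language $\{\leq\}$, whether $\D\models\exists\bar x\,\varphi(\bar p,\bar x)$ for all $\Delta^0_2$ degrees $\bar p$ with $\bigvee\bar p<0'_e$.
\end{thm}

The formula is arbitrary, and the witnesses $\bar x$ range over all of $\D$. The algorithm uses the following finite objects.

\begin{defn}
A \emph{frame} on a finite lattice $R$ consists of a nonempty downward closed set $L\subseteq R$ and a closure operator $b\mapsto b^+$ on $R$ that fixes every element of $L$. Thus ${}^+$ is monotone and $b\leq b^+=b^{++}$. We call $b$ \emph{closed} if $b^+=b$.
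\end{defn}

\begin{defn}\label{def:allowed}
A point $x$ of a partial order extending $R$ has \emph{type} $(r,U)$ if $r$ is the greatest element of $R$ below $x$ and $U=\{u\in R:x\leq u\}$. Fix a frame. Every type with $U=\emptyset$ is \emph{allowed}. Otherwise put $m=\bigwedge U$ and $c=\bigwedge_{u\in U}u^+$, and call the type \emph{allowed} if
\[
U=\begin{cases}
\{b\in R: r\leq b\text{ and }c\leq b^+\}&\text{when }m\in L,\\
\{b\in R: m\leq b\text{ and }c\leq b^+\}&\text{when }m\notin L.
\end{cases}
\]
An extension of $R$ is \emph{allowed} if each new point has an allowed type.
\end{defn}

The inclusion of $U$ in the right side is automatic. For an example, let $a\in L$ be an atom with $a\leq b^+$ and $a\nleq b$. Then every point $x<a$ of allowed type is below $b$, as in an Ahmad pair.

A \emph{configuration} is a finite subset of $\D$ that contains $0_e$ and is closed under join. It is a lattice, although its meets need not be meets in $\D$. Theorem~\ref{thm:main} follows from two matching results.

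\begin{thm}\label{thm:find}
Every configuration $R$ of incomplete $\Delta^0_2$ degrees carries a frame, with $L$ the set of its $\low$ elements, such that every finite allowed extension of $R$ embeds into $\D$ over $R$.
\end{thm}

\begin{thm}\label{thm:realize}
Every finite lattice with a frame is isomorphic to a configuration of incomplete $\Delta^0_2$ degrees over which every degree in $\D$ has an allowed type.
\end{thm}

For the identity operator, Theorem~\ref{thm:realize} gives the lattice embeddings of \cite{ls}, without preservation of the greatest element. Other frames give new examples, such as three degrees each of which forms an Ahmad pair with the join of the other two (Corollary~\ref{cor:three}). The proof of Theorem~\ref{thm:find} also gives a new obstruction (Corollary~\ref{cor:cap}).

We do not decide the full $\forall\exists$-theory of $\D$, because of the two restrictions on $\bar p$ in Theorem~\ref{thm:main}. For a large class of problems we can remove both.

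\begin{thm}\label{thm:one}
Let $\mathcal P$ be a finite partial order with least element $0$ and greatest element $1\neq0$. Let each of $\mathcal Q_0,\dots,\mathcal Q_n$ add one point, which lies between $0$ and $1$ and has exactly one lower cover. It is decidable whether every embedding of $\mathcal P$ into $\D$ preserving $0$ and $1$ extends to some $\mathcal Q_i$.
\end{thm}

The problem in \cite{antichain} is the case where $\mathcal P\setminus\{0,1\}$ is an antichain and every lower cover in question is $0$.

\section{Preliminaries}

We write $A\leq_eB$ if $A=\Gamma(B)$ for an enumeration operator $\Gamma$, and we fix a listing $\{\Gamma_i\}_i$ of these operators. A degree is $\Delta^0_2$ if it contains a $\Delta^0_2$ set. Such degrees are closed under join.

Let $K_A=\bigoplus_i\Gamma_i(A)$, so that $K_A\equiv_eA$. The jump of $A$ is $K_A\oplus\overline{K_A}$ and its skip is $A^\diamond=\overline{K_A}$. They are enumeration equivalent when $A$ is $\Sigma^0_2$ or has total degree \cite{skip}. If $A$ has degree $a\in\D$, we identify $a'$ with the Turing degree of $K_A$, and further jumps are Turing jumps. Then $0'\leq a'\leq0''$, and $a''$ is c.e.\ in and above $0''$. The degree $a$ is $\low$ if $a'''=0'''$.

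Counting quantifiers gives the following.

\begin{lem}\label{lem:count}
If the sets $X_e$ and $K_{Y_e}$ are uniformly computable in $Z$, then $\{e:X_e\leq_eY_e\}$ is c.e.\ in $Z'$.
\end{lem}

The next normal form is essentially \cite[Lemma 3.6]{rav}.

\begin{lem}\label{lem:normal}
Let $A$ have degree $a\in\D$, and let $S$ be c.e.\ in $a''$. There are initial segments $Y_{e,l}$ of $\omega$, uniformly enumeration reducible to $A$, such that $e\in S$ if and only if $Y_{e,l}=\omega$ for some $l$.
\end{lem}
\begin{proof}
We have $S=\Gamma(A^{\diamond\diamond})$ for some $\Gamma$. So $e\in S$ if and only if there is an axiom $\langle e,F\rangle\in\Gamma$ such that the use of every axiom that could put a member of $F$ into $K_{A^\diamond}$ meets $K_A$. Let $l$ code $F$ and a stage by which $\langle e,F\rangle$ is in $\Gamma$. Put $j$ into $Y_{e,l}$ if all the relevant uses enumerated by stage $j$ meet $K_A$. For other $l$, leave $Y_{e,l}$ empty.
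\end{proof}

Sets $A,B$ form a \emph{$\mathcal K$-pair} if some c.e.\ set contains $A\times B$ and is disjoint from $\overline A\times\overline B$.

\begin{thm}[Kalimullin \cite{kal}]\label{thm:kal}
If $a,b$ are the degrees of a $\mathcal K$-pair, then $(s\vee a)\wedge(s\vee b)=s$ for every enumeration degree $s$.
\end{thm}

\section{Fixed Points and Generic Degrees}

Ravishankar \cite{rav} separates the halves of an Ahmad pair by comparing the complexity of two index sets. We use index sets in a similar way, together with a fixed point lemma that handles finitely many of them at once.

\begin{lem}\label{lem:fixed}
Let $Z$ be an oracle, and let $S_0,\dots,S_{N-1}$ be sets such that $e\notin S_i$ whenever $\varphi^Z_e(e)=i$.
\begin{enumerate}
\item Suppose all the $S_i$ are c.e.\ in one $Z$-c.e.\ set $Y$ with $Z\leq_TY<_TZ'$. Then some $e$ lies in no $S_i$.
\item Suppose each $S_i$ is a finite union of sets, each of which is c.e.\ in some $Z$-c.e.\ set $Y\geq_TZ$ with $Y'\equiv_TZ'$. Then some $e$ lies in no $S_i$ and has $\varphi^Z_e(e)\uparrow$.
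\end{enumerate}
\end{lem}
\begin{proof}
(1) Otherwise $Y$ computes a function $f$ with $e\in S_{f(e)}$ for all $e$. This $f$ is diagonally noncomputable relative to $Z$. Arslanov's completeness criterion (see \cite{dh}), relativized to $Z$, then gives $Y\geq_TZ'$.

(2) We use Robinson's guessing method (see \cite[Chapter XI]{soare}), working with oracle $Z$. For each of the finitely many sets $W^Y$ in the unions we enumerate a set $V$ of strings. By the recursion theorem we know indices for these sets, and we control $\varphi^Z_{e_k}(e_k)$ for a sequence $e_0,e_1,\dots$. Since $Y'\equiv_TZ'$, we have guesses that converge to the answer to the question whether $V$ contains an initial segment of $Y$.

We treat the $e_k$ in turn. When $e_k$ appears to be in some $S_i$, take the oldest computation showing this, say $e_k\in W^Y$ with use $\tau$, and put $\tau$ into the corresponding $V$. Wait until $Y$ changes on $\tau$ or the guess is yes. In the first case continue with $e_k$. In the second, define $\varphi^Z_{e_k}(e_k)=i$ and move to $e_{k+1}$.

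A correct $\tau$ would lead to the second case with $e_k\in S_i$, contrary to the hypothesis. So no $\tau$ is correct, every guess is eventually no, and some $e_k$ is never given a value. If this $e_k$ were in some $S_i$, we would eventually enumerate a correct $\tau$.
\end{proof}

\begin{lem}\label{lem:generic}
Let $P\subseteq\D$ be finite and let $a\in\D$.
\begin{enumerate}
\item If $a$ is not $\low$, there is an $x\leq a$ such that for all $s,t\in P$,
\[
t\nleq s\implies t\nleq s\vee x,\qquad a\nleq s\implies x\nleq s.
\]
We call such an $x$ \emph{generic below $a$ over $P$}.
\item If $a\leq a^*$ and $a^*$ is $\low$, there is an $x\leq a$ that satisfies the first implication whenever $s,t\leq a^*$, and the second whenever $s$ is $\low$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A$ have degree $a$. Put $Z=a''$ in (1) and $Z=0''$ in (2). Lemma~\ref{lem:normal} gives initial segments $Y_{e,l}$, uniformly $\leq_eA$ and in (2) uniformly c.e., such that for $i<2$ we have $\varphi^Z_e(e)=i$ exactly when $Y_{e,l}=\omega$ for some $l\equiv i\pmod 2$. Define $X_e\leq_eA$ by letting $\langle l,h,n\rangle\in X_e$ if one of the following holds:
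\begin{itemize}
\item $h\in Y_{e,k}$ for some $k<l$;
\item $n\in K_A$ and $n<l$;
\item $n\in K_A\cap Y_{e,l}$ and $l$ is odd.
\end{itemize}
If $l$ is least with $Y_{e,l}=\omega$, the columns of $X_e$ after $l$ are full and those before $l$ are computable. So $X_e$ is computable if $\varphi^Z_e(e)=0$, and $X_e\equiv_eA$ if $\varphi^Z_e(e)=1$.

For (1), let $S_0$ and $S_1$ be the sets of $e$ for which the degree of $X_e$ violates the first and the second implication, respectively. They are c.e.\ in $0'''$ by Lemma~\ref{lem:count}. Now $0'''$ is c.e.\ in $Z$ and $Z\leq0'''<Z'$, so Lemma~\ref{lem:fixed}(1) applies.

For (2), define $S_0$ using only $s,t\leq a^*$. It is c.e.\ in $(a^*)''$. Define $S_1$ using only the $\low$ degrees $s$ with $a'\leq s'$. Each such $s$ contributes a set c.e.\ in $s''$. Take $e$ from Lemma~\ref{lem:fixed}(2), and let $x$ be the degree of $X_e$. All the $Y_{e,l}$ are finite, so $n\notin K_A$ if and only if $\langle n+1,h,n\rangle\notin X_e$ for some $h$. Thus $A^\diamond\leq_e\overline{X_e}$ and $a'\leq x'$, as for the Gutteridge sets used in \cite{al,rav}. Hence $x\nleq s$ also when $a'\nleq s'$.
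\end{proof}

\section{Finding a Frame}\label{sec:find}

Fix a configuration $R$ of $\Delta^0_2$ degrees, and let $L$ be the set of its $\low$ elements. Ganchev and Soskova \cite{gs} build systems of $\mathcal K$-pairs below a single $\Delta^0_2$ degree. We need such systems below all the elements of $R$ at once, in a way that respects joins. A reduction of $c$ to $a\vee b$ calls for further information about $a$ and $b$, so we grade the systems by a depth $n$.

\begin{defn}
Let $P\supseteq R$ be a finite set of $\Delta^0_2$ degrees and let $N\geq1$. An \emph{$N$-scheme} on $P$ consists of $\Delta^0_2$ degrees $g^n_i(c)$, for $c\in P$, \emph{sides} $i<N$ and \emph{depths} $n\leq N$, such that:
\begin{enumerate}[label=(S\arabic*)]
\item $g^n_i(c)\leq c$.
\item If $c\leq a\vee b$ with $a,b,c\in P$ and $n<N$, then $g^n_i(c)\leq g^{n+1}_i(a)\vee g^{n+1}_i(b)$.
\item If $d\in L$ and $c\nleq d$, then $g^n_i(c)\nleq d$.
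\item If $I,J$ are disjoint sets of sides, then $(s\vee g_I)\wedge(s\vee g_J)=s$ for all $s\in\D$. Here $g_I$ is the join of all $g^n_i(c)$ with $i\in I$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:scheme}
There is an $N$-scheme on $P$ for every such $P$ and $N$.
\end{lem}
\begin{proof}
For $c\in P$ fix a set $A_c$ of degree $c$ with a $\Delta^0_2$ approximation. A \emph{statement} is a pair $(c,F)$ with $F$ finite. It is \emph{true} if $F\subseteq A_c$. For each statement $(c,F)$ and each relation $c\leq a\vee b$, we can uniformly enumerate a list of pairs of statements $(a,F_a),(b,F_b)$ such that $(c,F)$ is true exactly when both members of some pair are. At each stage at which $(c,F)$ appears true, \emph{select} the first pair listed so far that appears true, if there is one. Since the approximations converge, only finitely many pairs are ever selected. If $(c,F)$ is true, a true pair is among them.

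Fix $e$. Take uniformly c.e.\ initial segments $Y_{e,l}$ such that for $i<N$ we have $\varphi^{0''}_e(e)=i$ exactly when $Y_{e,l}=\omega$ for some $l\equiv i\pmod N$. Let $T^0_l$ be the set of statements whose codes are in $Y_{e,l}$. Let $T^{n+1}_l$ consist of $T^n_l$ and the members of all pairs selected for statements in $T^n_l$. These sets are uniformly c.e.

Say that $l$ \emph{changes} at a stage if some $T^n_l$ with $n\leq N$ grows, or the apparent truth value of one of its current members changes. If $Y_{e,l}$ is finite, then $l$ changes finitely often. A number $h$ is \emph{cancelled for $l$} if some $k<l$ changes at a stage after $h$. Put
\[
G^n_i(c)=\left\{\langle l,h,F\rangle:\begin{array}{l} l\equiv i\ (\mathrm{mod}\ N),\text{ and either $h$ is cancelled for $l$}\\ \text{or $(c,F)$ is a true member of $T^n_l$}\end{array}\right\}.
\]
These sets are $\Delta^0_2$ uniformly in $e$, and their degrees satisfy (S1). For (S2), note that the second alternative can be replaced by the following: $(c,F)\in T^n_l$, and some pair selected for it has $\langle l,h,F_a\rangle\in G^{n+1}_i(a)$ and $\langle l,h,F_b\rangle\in G^{n+1}_i(b)$.

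For (S4) we show that the joins of the sets on the sides in $I$ and in $J$ form a $\mathcal K$-pair. Consider candidates $\langle l,h,F\rangle$ and $\langle l',h',F'\rangle$ for membership in a set on a side in $I$ and a set on a side in $J$. Enumerate this pair if both appear to be members at some stage $s\geq h,h'$. All pairs of members are enumerated. Suppose an enumerated pair has $l<l'$, say, and the first candidate is not a member. Then its statement appeared true at $s$ but is false, so $l$ changes after $s$. Hence $h'$ is cancelled for $l'$ and the second candidate is a member. Now apply Theorem~\ref{thm:kal}.

It remains to choose $e$. Let $S_i$ be the set of $e$ for which (S3) fails on side $i$. By Lemma~\ref{lem:count} it is a finite union of sets c.e.\ in $d''$ for various $d\in L$. Suppose $\varphi^{0''}_e(e)=i$, and take the least $l$ with $Y_{e,l}=\omega$. Some $h$ is never cancelled for $l$, so $G^n_i(c)\equiv_eA_c$ for all $n$ and $c$. Thus $e\notin S_i$, and Lemma~\ref{lem:fixed}(2) supplies the required $e$.
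\end{proof}

\begin{lem}\label{lem:closure}
There is a frame $(L,{}^+)$ on $R$ such that for every $N$, some $N$-scheme on $R$ satisfies
\[
g^n_i(c)\leq b\iff c\leq b^+\qquad\text{for all $b,c\in R$ and all $i,n$.}
\]
\end{lem}
\begin{proof}
The \emph{profile} of a scheme at $(i,n)$ is the relation $\{(c,b)\in R^2:g^n_i(c)\leq b\}$. It decreases with $n$, by (S2) with $a=b=c$. Call a relation \emph{recurrent} if for all $P$ and $N$ it is the only profile of some $N$-scheme on $P$.

In a large enough scheme, every side has $N+1$ consecutive depths with the same profile, and $N$ of the sides share this profile. Renumbering gives an $N$-scheme with only one profile. Schemes restrict to smaller $P$ and $N$, and there are finitely many relations on $R$. So if for all $P$ and $N$ there is a scheme whose profiles all contain a given relation, then some recurrent relation contains it too. In particular recurrent relations exist. Let $\lhd$ be a maximal one. It contains $\leq$ by (S1).

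We claim that $\lhd$ is transitive. Take an $(N+1)$-scheme $g$ on $P$ with profile $\lhd$. Take another such scheme $f$ on $P$ together with all the values of $g$. Then $h^n_i(c)=f^n_i(g^n_i(c))$ defines an $N$-scheme on $P$: each of (S1)--(S3) follows by applying it twice, and (S4) passes to smaller degrees. If $c\lhd b\lhd b'$, then $g^n_i(c)\leq b$, so (S2) gives $h^n_i(c)\leq f^{n+1}_i(b)\leq b'$. Hence some recurrent relation contains $\lhd\circ\lhd$, and by maximality it is $\lhd$.

By (S2), the set $\{c:c\lhd b\}$ is an ideal of $R$. Let $b^+$ be its greatest element. Since $\lhd$ is transitive and contains $\leq$, this is a closure operator. By (S3) it fixes the elements of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:find}]
Use the frame of Lemma~\ref{lem:closure}. Let $Y$ be the set of new points of a finite allowed extension. For $y\in Y$ let $r_y,U_y,m_y,c_y$ be as in Definition~\ref{def:allowed}. If $U_y=\emptyset$, put $m_y=0'_e$ and $c_y=0_e$. Let $P=R\cup\{0'_e\}$.

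Take a scheme from Lemma~\ref{lem:closure} with more than $|P|^2$ disjoint groups of $|Y|$ sides each. For each pair $t\nleq s$ in $P$, at most one group $I$ has $t\leq s\vee g_I$, by (S4). Fix a group for which this never happens. Give each $y$ its own side $i$ in this group, and put $k_y=g^0_i(c_y)$.

Now choose degrees $h_y$ one at a time. If $m_y$ is $\low$, put $h_y=0_e$. Otherwise let $h_y$ be generic below $m_y$ over the configuration generated by $P$, all the $k_z$ and the earlier $h_z$. Put $x_y=k_y\vee h_y$. Since the type of $y$ is allowed,
\begin{equation}\label{eq:upper}
\{b\in R:r_y\vee x_y\leq b\}=U_y.
\end{equation}
For $s,t\in P$ and $y\in Y$ we also have
\begin{equation}\label{eq:indep}
t\leq s\vee\bigvee_{z\in Y}x_z\implies t\leq s,\qquad
x_y\leq s\vee\bigvee_{z\neq y}x_z\implies x_y\leq s.
\end{equation}
The first implication follows from the choice of the group and genericity. For the second, suppose first that $k_y\nleq s$. Then $k_y\nleq s\vee\bigvee_{z\neq y}k_z$ by (S4), and joining the $h_z$ preserves this. Suppose instead that $h_y\nleq s$. Then $m_y\nleq s$, so $m_y$ is not below the join of $s$, the $k_z$ and the earlier $h_z$. By genericity neither is $h_y$, and joining the later $h_z$ preserves this.

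Put $r_z=z$ for $z\in R$, and define
\[
f(z)=r_z\vee\bigvee\{x_y:y\in Y,\ y\leq z\}.
\]
This map is monotone, and it is the identity on $R$ by \eqref{eq:upper}. Suppose $f(z)\leq f(z')$ but $z\nleq z'$. By \eqref{eq:indep} we have $r_z\leq r_{z'}$, so $z\in Y$. Then \eqref{eq:indep} also gives $x_z\leq r_{z'}$. By \eqref{eq:upper}, $z\leq r_{z'}\leq z'$, a contradiction.
\end{proof}

\section{Stages and Requests}\label{sec:requests}

This section sets up the construction for Theorem~\ref{thm:realize}. Fix a frame on a finite lattice. Adjoin a new greatest element $1$, which is closed and not in $L$, and call the result $R$. The new element will ensure that the images of the others are incomplete. We call the elements of $L$ \emph{small} and all others \emph{large}.

We build a computable sequence of functions $v_t:\omega\to R$ with $v_t(t)=1$ and $v_t(n)=0$ for $n>t$. The arguments of these functions are thought of as stages. A function $y$ from a set of stages to $R$ is \emph{coherent} if
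\[
y(s)\wedge v_s(n)\leq y(n)
\]
for all $s,n$ in its domain. Each $v_t$ will be coherent, and $v=\lim_tv_t$ will exist. Put
\[
D_r=\{n:v(n)\geq r\},\qquad D_r[t]=\{n\leq t:v_t(n)\geq r\}.
\]
We often use the following consequence of coherence: if $s\in D_r[t]$, then $D_r[s]\subseteq D_r[t]$. The requirements, for all enumeration operators $\Psi,\Phi_i$, are:
\begin{align*}
\mathcal N&: D_a\neq\Psi(D_w),\\
\mathcal M&: \Phi_0(D_{u_0})=\Phi_1(D_{u_1})=X\implies X\leq_eD_m,\\
\mathcal A&: \Phi_0(D_{u_0})=\dots=\Phi_d(D_{u_d})=X\implies\\
&\qquad X\leq_eD_b\text{, or }D_q\leq_eX\text{ for some }q\leq m\text{ with }q\nleq b.
\end{align*}
Here $m=\bigwedge_iu_i$. We include $\mathcal N$ when $a\nleq w$, and $\mathcal M$ when $u_0,u_1$ are closed. We include $\mathcal A$ when $c:=u_0$ is closed, $c\leq b^+$, $c\nleq b$, and $m$ is either small or below $b$. Note that $b$ is then not closed, so it is large.

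List the requirements effectively. Write $\Phi_i[t]$ for the finite set $\Phi_{i,t}(D_{u_i}[t])$. If the $j$th requirement is an $\mathcal A$-requirement, write $b_j,c_j,m_j$ for its parameters and $X_j[t]$ for its $\Phi_0[t]$.

The basic plan is Ahmad's \cite{al,glns}. We try to show $X\leq_eD_b$ by promising, for certain stages $s$, that $s\in D_b$ implies $X_j[s]\subseteq X$. If this promise blocks infinitely many attempts at an $\mathcal N$-requirement, the blocked attempts show that $D_q\leq_eX$. The main difficulty is to combine this with meets, since a meet strategy must be able to resume after a period in which a stronger promise was abandoned. We handle this by regulating how strategies ask for changes in $v_t$.

\medskip\noindent\textbf{Requests.}
A \emph{strategy} $\beta$ is a program with an \emph{index} $e(\beta)$ and a set $A(\beta)\subseteq[0,e(\beta))$ of indices of $\mathcal A$-requirements, called \emph{active}. It starts at a stage called its \emph{birth}. It then repeatedly makes a request to its parent and pauses until it is answered with a new stage. The set $S_\beta$ consists of its birth and the answers so far. Functions on $S_\beta$ are extended by $0$ to later stages, and we also write $v_t$ for its restriction to $S_\beta$.

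A \emph{request} consists of a function $\rho:S_\beta\to R$, a \emph{base} $p\in S_\beta$ and a \emph{level} in $\omega\cup\{\infty\}$. It is either \emph{ordinary} or a \emph{query} $(j,i,E)$, where $j\in A(\beta)$ and $E$ is finite. Such a query has level $j$. The answer $t$ will satisfy $v_t=\rho$ on the domain of $\rho$. For a query it will also satisfy $E\subseteq\Phi_i[t]$, where $\Phi_i$ belongs to the $j$th requirement. We let $\ell_\beta(t)$ be the level of the request, and we call $t$ \emph{ordinary for $\beta$} if the request was ordinary. The birth of $\beta$ is ordinary for $\beta$ and has level $\infty$.

The root has index $0$ and birth $0$. Its request $\rho$ is answered at once by the next stage $t$, with $v_t=\rho$ on $[0,t)$. We write $t^-$ for the base of this request, and put $0^-=-1$. The stages $t,t^-,t^{--},\dots,0$ are \emph{open at $t$}. A stage $g$ \emph{fits} $p$ if $g>p^-$, and $v_g(n)=v_p(n)$ whenever $n\leq p^-$ or both values are nonzero.

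For $j\in A(\beta)$, a function $y$ on $S_\beta$ is \emph{$j$-legal} if every $s$ with $\ell_\beta(s)>j$ and $y(s)\geq b_j$ is \emph{justified} by some $t\geq s$ in $S_\beta$, meaning that $y(t)\geq c_j$ and $X_j[s]\subseteq X_j[t]$. A stage with value $1$ justifies itself. A stage with a small value, or with level at most $j$, needs no justification.

\begin{defn}
A request $\rho$ of $\beta$ with base $p$ is \emph{valid} if:
\begin{enumerate}[label=(R\arabic*)]
\item $\rho$ is coherent.
\item $p$ is ordinary for $\beta$ and open at the latest stage, and $\rho(n)=v_p(n)$ whenever $n\leq p^-$ or $v_p(n)\neq0$.
\item Every $n\in S_\beta$ has a \emph{source}: a stage $g\in S_\beta$ that fits $p$, is ordinary for $\beta$ or equal to $n$, and satisfies $\rho(n)=\rho(g)\wedge v_g(n)$.
\item $\rho$ is $j$-legal for all $j\in A(\beta)$. For a query we require this only when $j$ is less than its level.
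\end{enumerate}
\end{defn}

Any stage that fits $p$ is its own source. We prove by induction on time that all requests are valid, so each lemma below may assume this for earlier requests. Validity at the root makes every $v_t$ coherent.

\medskip\noindent\textbf{Children.}
A strategy $\beta$ starts a child $\gamma$ at the latest stage, which will be ordinary for $\beta$. It answers $\gamma$ with stages of its own, so $S_\gamma\subseteq S_\beta$. For $n\in S_\beta$ let $o(n)$ be the least element of $S_\gamma$ that is at least $n$, once there is one. The \emph{block} of $t\in S_\gamma$ is $\{n\in S_\beta:o(n)=t\}$. Each $n$ in this block has a \emph{weight} $\kappa(n)$, which is normally $v_t(n)$.

There is one exception. An $\mathcal M$-strategy whose $m$ is small may keep a \emph{reserve} for a stage $t$ other than the birth of $\gamma$. This is the stage $t^*$ preceding $t$ in $S_\beta$. It is ordinary for $\beta$ and lies in the block of $t$. The functions $v_{t^*}$ and $v_t$ agree on earlier blocks, and $v_t$ vanishes on the block of $t$ except at $t$. In this case $\kappa(n)=m\wedge v_{t^*}(n)$ for $n\neq t$ in the block. If $t$ has no reserve, we put $t^*=t$.

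The \emph{translation} of a request $\rho$ of $\gamma$ is the function
\[
\hat\rho(n)=\rho(o(n))\wedge\kappa(n)\qquad(n\in S_\beta).
\]
The parent always answers $\rho$ with the answer to a request of its own. That request has the same base and no greater level, is ordinary if $\rho$ is, and agrees with $\hat\rho$ on the stages that existed when $\rho$ was made. Therefore
\begin{equation}\label{eq:block}
v_t(n)=v_t(o(n))\wedge\kappa(n)\qquad\text{for }t\in S_\gamma\text{ with }t>o(n).
\end{equation}
To \emph{forward} $\rho$ is to request $\hat\rho$ at once, with the same base, level and kind, and to pass on the answer. A stage of $\gamma$ that is not ordinary for $\beta$ arises only by forwarding, so it is alone in its block. Finally, our strategies will satisfy
\begin{equation}\label{eq:level}
\kappa(n)\text{ is large}\implies\min(\ell_\beta(n),e(\beta))\leq\ell_\gamma(o(n)).
\end{equation}
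This is automatic when $n=o(n)$ and when $o(n)$ is the birth of $\gamma$.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $p$ is open at $t$, then it is open at every stage in $[p,t]$, and $v_t(n)=v_p(n)$ whenever $n\leq p^-$ or $v_p(n)\neq0$. In particular $t$ fits $p$. The birth of $\beta$ is open at every stage in $S_\beta$.
\item Let $t\in S_\beta$ and $j\in A(\beta)$, where $t$ is ordinary for $\beta$ or $j<\ell_\beta(t)$. If $\ell_\beta(s)>j$ and $v_t(s)\geq b_j$, then $X_j[s]\subseteq X_j[t]$. Hence $r\wedge v_t$ is $j$-legal for every closed $r$.
\item Suppose that at each point, one of finitely many given functions is above all the others. Then their maximum inherits coherence, $j$-legality, and validity with base $p$.
\item Suppose $p,g$ are ordinary for $\beta$, $p$ is open, $g$ fits $p$, and $r$ is closed. Then $v_p\vee(r\wedge v_g)$ is valid with base $p$.
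\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows by induction from (R2). In (2), $v_t$ is $j$-legal by (R4), and a stage $t'$ that justifies $s$ has $X_j[t']\subseteq X_j[t]$. If $r$ is closed and $r\geq b_j$, then $r\geq b_j^+\geq c_j$, so $t$ justifies $s$ in $r\wedge v_t$. For (3), at each point use a function that attains the maximum there. A source for that function is a source for the maximum, by coherence. In (4) the two functions are comparable at each point, so (R1) and (R4) follow from (2) and (3). Condition (R2) holds because $g$ fits $p$, and each stage has $p$ or $g$ as a source.
\end{proof}

\begin{lem}\label{lem:source}
Let $\rho$ be a valid request of a child $\gamma$ of $\beta$, with base $p$. Every $s\in S_\gamma$ has a source $g$ such that $g^*$ also fits $p$.
\end{lem}
\begin{proof}
Let $g$ be a source. If $g<p$ and $v_p(g)\neq0$, then $v_p(g)=1$ because $g$ fits $p$. So $\rho(s)\leq v_g(s)\leq v_p(s)\leq\rho(s)$, and we may replace $g$ by $p$. Hence assume that $g\geq p$ or $v_p(g)=0$. Assume also that $g$ has a reserve, and let $T$ be the stage preceding $g$ in $S_\gamma$. Then $p^-\leq T<g^*$, because $p^-<g$ and $p^-$ is either in $S_\gamma$ or before the birth of $\gamma$.

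Take any number $n\leq g^*$, and let $n'$ be the least element of $S_\beta$ with $n'\geq n$. Applying \eqref{eq:block} along the ancestors of $\beta$ gives a constant $k$ such that $v_t(n)=v_t(n')\wedge k$ for all $t>n'$ in $S_\beta$. If $n\leq T$, it follows that $v_{g^*}(n)=v_g(n)$. If $n>T$, then $v_p(n)=0$: either $p\leq T$, or else $p\geq g$ and $v_p(n')=0$. Since $g$ fits $p$, so does $g^*$.
\end{proof}

\begin{lem}\label{lem:translate}
Let $\rho$ be a valid request of a child $\gamma$ of $\beta$, with base $p$. Then $\hat\rho$ satisfies \textup{(R1)--(R3)} for $\beta$. If $j\in A(\beta)\cap A(\gamma)$ and $\rho$ is $j$-legal, then so is $\hat\rho$.
\end{lem}
\begin{proof}
(R1) Let $n'\leq n$ and $t=o(n)$. Coherence of $v_t$ and $v_{t^*}$ gives
\[
\kappa(n)\wedge v_n(n')\leq v_t(o(n'))\wedge\kappa(n').
\]
Take the meet with $\rho(t)$ and use the coherence of $\rho$.

(R2) Suppose $n\leq p^-$ or $v_p(n)\neq0$. If $o(n)=p$, then $p$ is the birth of $\gamma$ or $v_p(n)\neq0$. In both cases $\hat\rho(n)=\kappa(n)=v_p(n)$. If $o(n)<p$, then $p^-\in S_\gamma$, and either $o(n)\leq p^-$ or $v_p(o(n))\neq0$. Thus $\rho(o(n))=v_p(o(n))$, and \eqref{eq:block} applies.

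(R3) Take a source $g$ of $o(n)$ from Lemma~\ref{lem:source}. If $g\neq o(n)$, then $g$ is ordinary and is a source of $n$, by \eqref{eq:block} if $g>o(n)$ and because $\hat\rho(n)=0$ if $g<o(n)$. If $g=o(n)=n$, then $n$ is its own source. If $g=o(n)\neq n$, then $g^*$ is ordinary for $\beta$ and is a source of $n$ by the definition of $\kappa$.

Finally, suppose $\ell_\beta(n)>j$ and $\hat\rho(n)\geq b_j$, and let $t=o(n)$. Then $\kappa(n)$ is large, so it equals $v_t(n)$, and $\ell_\gamma(t)>j$ by \eqref{eq:level}. Either $n=t$ or $t$ is ordinary for $\beta$, so $X_j[n]\subseteq X_j[t]$ by Lemma~\ref{lem:basic}(2). A stage that justifies $t$ in $\rho$ therefore justifies $n$ in $\hat\rho$.
\end{proof}

\noindent\textbf{Waiting.}
Let $y$ be valid for $\beta$ as an ordinary request with base $p$. To \emph{wait over $y$} for a condition, $\beta$ requests $y$ at level $\infty$. At the answer it starts a child with index $e(\beta)+1$ and active set $A(\beta)$. It forwards the requests of this child until an ordinary answer $t$ satisfies the condition. It then discards the child and its descendants, and continues with $t$. Throughout the wait $p$ stays open. By \eqref{eq:block}, the stages that were in $S_\beta$ before the wait have the values given by $y$ at every stage of the child.

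The \emph{trivial request} of a newly born strategy gives value $1$ to its birth and has its birth as base. Unless we say otherwise, requests are ordinary and have level $\infty$.

\section{Realizing a Frame}\label{sec:realize}

A strategy with index $e$ works on the $e$th requirement. We describe the three kinds, checking as we go that their requests are valid and that \eqref{eq:level} holds.

\medskip\noindent\textbf{The $\mathcal A$-strategy.}
It makes the trivial request. At the answer it starts a \emph{main child} with index $e+1$, adding $e$ to the active set. It forwards all requests of this child except queries $(e,i,E)$. Given such a query $\rho$ with base $p$, it waits over $\hat\rho$ for a stage $t'$ with $E\subseteq\Phi_i[t']$. It then requests $v_{t'}$ with base $p$ and level $e$, and passes on the answer.

These requests are valid by Lemmas~\ref{lem:basic}(4) and~\ref{lem:translate}. Since the query has level $e$, \eqref{eq:level} holds.

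\medskip\noindent\textbf{The $\mathcal M$-strategy.}
It makes the trivial request. At the answer it starts a main child $\gamma$ with index $e+1$ and the same active set. For a stage $t$ ordinary for $\gamma$, put
\[
F(t)=\bigcup\{\Phi_0[s]:s\in S_\gamma\cap D_m[t],\ \ell_\gamma(s)>e\}.
\]
The aim is to keep $F(t)\subseteq\Phi_0[t^*]$. Queries are forwarded. So are ordinary requests of level at most $e$, if $m$ is large. Any other request $\rho$, with base $p$ and level $\ell$, is handled as follows, using base $p$ throughout.

List the stages $g$ ordinary for $\gamma$ such that $\rho(g)\geq m$ and $g^*$ fits $p$. For each of them in turn:
\begin{enumerate}
\item Wait over $v_p\vee(u_0\wedge v_{g^*})$ for a stage $t_1$ with $F(g)\subseteq\Phi_1[t_1]$.
\item Wait over $v_p\vee(u_1\wedge v_{t_1})$ for a stage $t_2$ with $F(g)\subseteq\Phi_0[t_2]$.
\item Put $z_g=v_p\vee(u_0\wedge v_{t_2})$.
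\end{enumerate}
Let $\rho^*$ be the maximum of $\hat\rho$ and the $z_g$. If $\ell>e$, request $\rho^*$ at level $\ell$ and pass on the answer. If $\ell\leq e$, so that $m$ is small, request $\rho^*$ and call the answer $t^*$. Then request $\hat\rho$ at level $\ell$ and pass on the answer $t$, keeping $t^*$ as its reserve.

The functions in (1)--(3) are valid by Lemma~\ref{lem:basic}(4). On the stages that existed before $g$ was treated, $z_g$ equals $v_p\vee(m\wedge v_{g^*})$. This is at most $\hat\rho$, since $\hat\rho$ is coherent and $\hat\rho(g^*)\geq m$. At each newer stage at most one $z_g$ is nonzero. So the maximum $\rho^*$ exists and is valid by Lemma~\ref{lem:basic}(3). Condition \eqref{eq:level} holds because either $\ell>e$ or all new weights other than $\kappa(t)$ are small.

\medskip\noindent\textbf{The $\mathcal N$-strategy.}
Call this strategy $\sigma$, and let $A=A(\sigma)$. An \emph{attempt} begins with stages $x<t$ such that $v_t(x)=1$ and $x\in\Psi_t(D_w[t])$. It tries to lower the values of $x$ and $t$ to $w$ while remaining legal. It may be held up at finitely many places, called slots.

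For an initial segment $B$ of $A$ we define the list of \emph{slots} of $B$. It is empty if $B=\emptyset$. Otherwise let $j=\max B$ and $B'=B\setminus\{j\}$, and let $u_0,\dots,u_d$ belong to the $j$th requirement. The list has three parts: $d+1$ copies of the list for $B'$; the pairs $(j,q)$ with $q\leq m_j$ and $q\nleq b_j$, with greater $q$ before lesser; and one more copy of the list for $B'$. If the middle part is nonempty, then $m_j$ is small.

Let $(j_1,q_1),\dots,(j_K,q_K)$ be the slots of $A$. The strategy $\sigma$ uses a chain of subsidiary strategies $\sigma_K,\dots,\sigma_0$, all with index $e$ and active set $A$. Each is a child of the preceding one, called its \emph{helper}, and $\sigma$ starts $\sigma_K$ at the answer to its trivial request. Requests of helpers are always forwarded. So $\sigma_k$ receives every stage of $\sigma$ after its birth, with the same level and kind. In what follows, functions are defined on $S_\sigma$ and levels are those of $\sigma$.

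The strategy $\sigma_0$ waits over the trivial request for a stage $t$ with $x\in\Psi_t(D_w[t])$, where $x$ is the birth of its child. It is then \emph{in charge} of a new attempt, which is the computation $\Clear(A,t,w)$ defined below. In general, the strategy $\sigma_k$ in charge runs the computation up to slot $k+1$, or to the end if $k=K$. It then hands the attempt to its parent and is discarded. If $\sigma$ receives the output $z$, it waits forever over $z$, with its birth as base.

Each attempt has a \emph{ceiling} $\mu$, defined on the stages before $x$. Consider the strategies $\sigma,\sigma_K,\dots,\sigma_0$ that exist at stage $x$. The \emph{pillars} of the attempt are their births, together with the stages before $x$ of their main children, which are introduced below. Put $\mu(n)=v_o(n)$, where $o$ is the least pillar with $o\geq n$.

\medskip\noindent\emph{The computation $\Clear(B,t,r)$.}
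At the time of the call, let $f$ be the birth of the strategy in charge and let $T$ be the latest stage. If $B=\emptyset$, output the function that equals $\mu$ up to $f$ and $r\wedge v_t$ after $f$. Otherwise let $j=\max B$ and $B'=B\setminus\{j\}$, and use the parameters of the $j$th requirement. If $b\nleq r$, put $z_1=0$ and go to (c), skipping the slots of (a) and (b).
\begin{enumerate}[label=(\alph*)]
\item Put $E=X_j[t]$ and $t_0=t$. For $i=0,\dots,d$, call $\Clear(B',t_i,u_i)$. The strategy then in charge submits the output, restricted to its own stages and with its birth as base, as the query $(j,\,(i+1)\bmod(d+1),\,E)$. Let $t_{i+1}$ be the answer.
\item Put $t'=t_{d+1}$ and $q=m$, and pass through the slots $(j,q')$. If $q\neq q'$, the slot is skipped. If $q=q'$, the attempt is \emph{blocked}. It continues only if it is \emph{released}, with a new $t'$ and a strictly lesser $q$. After the last slot we have $q\leq b$. Put $z_1=c\wedge v_{t'}$.
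\item Let $z_2$ be the output of $\Clear(B',t,r)$. Output the function that equals $\mu$ up to $f$ and $z_1\vee z_2$ after $f$.
\end{enumerate}

\noindent\emph{The strategy $\sigma_k$ for $k\geq1$.}
Write $(j,q)=(j_k,q_k)$. We call $\sigma_k$ a \emph{stream for $j$}. Initially $\hat\rho$ is its trivial request and $p$ is its birth.
\begin{enumerate}
\item Request $\hat\rho$ with base $p$ and level $j$. Start a new helper $\sigma_{k-1}$ at the answer $h$, and run it until it hands over an attempt. If this attempt skips slot $k$, go to (5).
\item Otherwise the attempt is blocked, with current values $E$ and $t'$. Request $\hat\rho\vee(c_j\wedge v_{t'})$ with base $p$ and level $j$. Store the attempt under the answer $s$, and put $E_s=E$.
\item Let $t$ be the answer just received. Suppose some stored $s$ has $E_s\subseteq X_j[t]$ and $q\nleq v_t(s)$. Then release its attempt with new values $t$ and $q\wedge v_t(s)$, and go to (5).
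\item Otherwise pass $t$ to the \emph{main child}. If there is none yet, start it at $t$, with index $j+1$ and active set $A\cap[0,j)$. Forward its requests of level at most $j$, which include all its queries. When it makes a request $\rho$ of level greater than $j$, with base $p$, return to (1) with $\hat\rho$ and $p$.
\item Discard all children and take charge of the attempt.
\end{enumerate}

\begin{lem}\label{lem:clear}
The requests of $\sigma$ and the $\sigma_k$ are valid, and \eqref{eq:level} holds for them. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item In the blocks of the main child of a stream for $j$, every stage of large weight, other than the birth of the stream, has level at most $j$.
\item The output $z$ of $\Clear(B,t,r)$ is coherent and $j$-legal for all $j\in B$. It equals $\mu$ up to $f$, and equals $r\wedge v_t$ on $(f,T]$. If $n>T$ and $z(n)$ is large, then $B\neq\emptyset$ and $n$ has level at most $\max B$.
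\end{enumerate}
\end{lem}
\begin{proof}
We prove everything together by induction on time.

\emph{The ceiling.} By \eqref{eq:block}, every stage of $\sigma_k$ agrees with the birth of $\sigma_k$ on earlier stages. Also, the stages of its main child and the births of its helpers are bounded by the weights on the blocks formed so far. It follows that $v_o\leq\mu$ for every pillar $o$, and that $v_t\leq\mu$ before $x$ for the stage $t$ that begins the attempt. Similarly, a later stage of the main child of $\sigma_k$ is bounded by $\mu$ before the birth of the helper in which the attempt began.

Let $o$ be the least pillar with $o\geq n$. Then $\mu(n)\wedge v_n\leq v_o\leq\mu$. Either $n=o$ or $o$ is ordinary, so by Lemma~\ref{lem:basic}(2), $o$ justifies $n$ when this is needed. Thus the restriction of $\mu$ to the stages up to any pillar is coherent and legal for all of $A$.

\emph{The computation.} In every call $\Clear(B,t,r)$ we have $f<x\leq t\leq T$, the function $v_t$ is legal for $B$, and $v_t\leq\mu$ before $x$. This holds for the first call. It passes to the calls in (a) by (ii) and Lemma~\ref{lem:basic}(2), and clearly to the call in (c). The queries are valid by (ii), since the birth of the strategy in charge has value $1$ and all its stages fit its birth. The same argument applies to the final request of $\sigma$.

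Throughout (b), the following hold:
\begin{itemize}
\item $E\subseteq X_j[t']$, and $t'$ is ordinary or has level $j$;
\item $v_{t'}\leq\mu$ before $x$, and $v_{t'}=q\wedge v_t$ on $(f,T]$;
\item if $n>T$ and $v_{t'}(n)$ is large, then $n$ has level at most $j$.
\end{itemize}
The interval $(f,T]$ of a call is contained in the corresponding interval of every later call in the attempt. So these statements hold at the start of (b), by (ii) for the calls in (a). Now suppose the attempt is stored under $s$ and released at $t''$. By \eqref{eq:block}, $v_{t''}=v_{t''}(s)\wedge c\wedge v_{t'}$ on $[h,s)$, where $h$ is the birth of the helper that supplied the attempt. This interval contains $(f,T]$, and $q\leq m\leq c$. With the bound before $h$ noted above, this gives the second statement for $t''$. The first follows from the condition for release, and the third from (i).

We now prove (ii). The case $B=\emptyset$ is clear. Otherwise $z_1$ is coherent, and it is legal for $B'$ by Lemma~\ref{lem:basic}(2). On $(f,T]$ we have $z_1\leq r\wedge v_t=z_2$, since either $z_1=0$ or $q\leq b\leq r$. After $T$ the two functions have disjoint supports, because $z_2$ vanishes on the stages after $T$ that existed when it was called. Both are bounded by $\mu$ up to $f$. Hence $z$ is coherent, is legal for $B'$, and has the stated values and levels. For $j$-legality, only stages $n\in(f,T]$ remain to be justified. If $n$ has level greater than $j$ and $z(n)\geq b$, then $b\leq r$ and $v_t(n)\geq b$. Thus $X_j[n]\subseteq E\subseteq X_j[t']$, and $z(t')=c$.

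\emph{The streams.} For (i), consider step (2) of $\sigma_k$ and a stage $n\geq h$ with $c\wedge v_{t'}(n)$ large. Let $f,T$ belong to the blocked call. Then $n\notin(f,T]$, since $q$ is small. If $n>T$, then $n$ has level at most $j$ by the third statement above. Suppose $h\leq n\leq f$, so that $\mu(n)$ is large. Here $f$ is the birth of some $\sigma_{k'}$ with $k'<k$. The slots $k'+1,\dots,k$ belong to the blocked call, so $j_{k'+1},\dots,j_k\leq j$. Now $n$ is either the birth of one of $\sigma_{k-1},\dots,\sigma_{k'}$, requested at one of these levels, or a stage of large weight in a block formed by one of $\sigma_{k-1},\dots,\sigma_{k'+1}$. In either case its level is at most $j$, using (i) inductively. The stages of the main child themselves have level at most $j$ by construction. This proves (i).

Step (2) either starts the main child or answers a request of level greater than $j$, so (i) gives \eqref{eq:level}. The requests in steps (1), (2) and (4) are legal for active indices $j'\geq j$ by (i). For steps (1) and (4), the rest of validity is Lemma~\ref{lem:translate}. In step (2), $v_{t'}=\hat\rho$ before $h$, and $\hat\rho$ vanishes from $h$ on. So Lemma~\ref{lem:basic}(2) and (3) give coherence and legality for indices below $j$. Conditions (R2) and (R3) are inherited from $\hat\rho$ before $h$, and every stage from $h$ on fits $p$.
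\end{proof}

This completes the construction. Only finitely much happens between two stages. Indeed, an answer passes down a finite chain, a new strategy makes a request at once, attempts are handed upward, and every request causes a request by the parent. So the sequence $\{v_t\}_t$ is total and computable.

\medskip\noindent\textbf{Verification.}
We first show that the $\mathcal M$-strategies achieve their aim.

\begin{lem}\label{lem:quiet}
Let the $e$th requirement be an $\mathcal M$-requirement, and let $e(\beta)>e$. For every ordinary request $\rho$ of $\beta$ of level at most $e$, there is a stage $p'$ ordinary for $\beta$ such that $\rho(p')=1$, and $\rho(n)=v_{p'}(n)$ whenever $\ell_\beta(n)>e$ and $\rho(n)$ is large.
\end{lem}
\begin{proof}
We use induction on the order in which requests are made. Suppose $\beta$ is a stream for some $j<e$ and the request is not forwarded from its helper. Then the birth of $\beta$ works, by Lemma~\ref{lem:clear}(i).

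In every other case, $\rho$ is the translation of an ordinary request $\pi$ of the same level, made by a child $\gamma$ of index greater than $e$. This is because all remaining requests have level at least $e(\beta)$, or are made at level $j$ by a stream for some $j>e$. Take $p'$ for $\pi$. Suppose $\ell_\beta(n)>e$ and $\rho(n)$ is large, and let $o=o(n)$. Then $\pi(o)$ is large, $\kappa(n)=v_o(n)$, and $\ell_\gamma(o)>e$ by \eqref{eq:level}. So
\[
\rho(n)=v_{p'}(o)\wedge v_o(n)\leq v_{p'}(n)\leq\rho(n).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:honor}
If $\gamma$ is the main child of an $\mathcal M$-strategy, then $F(t)\subseteq\Phi_0[t^*]$ for every $t$ ordinary for $\gamma$.
\end{lem}
\begin{proof}
This is clear for the birth of $\gamma$. Let $t$ answer a request $\rho$ with base $p$. If $\rho$ was forwarded, then $m$ is large and there are no reserves. With $p'$ from Lemma~\ref{lem:quiet}, induction gives $F(t)\subseteq F(p')\subseteq\Phi_0[p']\subseteq\Phi_0[t]$.

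Otherwise $F(g)\subseteq\Phi_0[t^*]$ for every listed $g$, since $v_{t^*}$ gives value $u_0$ to the corresponding $t_2$. Let $s<t$ contribute to $F(t)$. Its level exceeds $e$, so it is ordinary. It suffices to find a listed $g$ with $s\in D_m[g]$. If $m\neq0$, take a source of $s$ from Lemma~\ref{lem:source}. If $m=0$, take the last ordinary stage $g<t$ of $\gamma$. Then $g\geq p$ and $p$ is open at $g$, so $g^*$ fits $p$ by the proof of Lemma~\ref{lem:source}. Finally, if $t$ itself contributes to $F(t)$, then $t^*=t$.
\end{proof}

Call a strategy \emph{true} if it receives infinitely many stages. The root is true. Inspection of the programs shows that each true strategy has exactly one true child: either its main child is answered infinitely often, or it eventually runs one wait or one helper forever. Let $p_0<p_1<\cdots$ be the births of the true strategies. Each is ordinary for all the true strategies above it, and by Lemma~\ref{lem:basic}(1) it is open at all later stages.

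Since $p_k^-\geq p_{k-1}$, Lemma~\ref{lem:basic}(1) shows that $v=\lim_tv_t$ exists. So every $D_r$ is $\Delta^0_2$. The limit is coherent, $v(p_k)=1$, and $D_r$ is the increasing union of the sets $D_r[p_k]$. Hence
\[
D_0=\omega,\qquad D_{r\vee r'}=D_r\cap D_{r'},\qquad D_q=\bigcup_{t\in D_r}D_q[t]\quad\text{for }q\leq r.
\]
Thus $r\mapsto\deg_e(D_r)$ preserves $0$, order and joins.

\begin{lem}\label{lem:met}
Every requirement is met.
\end{lem}
\begin{proof}
Call a strategy a \emph{head} if it is not one of the subsidiary strategies $\sigma_k$. The true head following one of index $e$ has index $e+1$, unless it is the main child of a stream for some $j<e$. In that case it has index $j+1$, and we call it a \emph{switch at $j$}.

For every $e$ there is a last true head of index $e$, and below it there is no switch at any $j<e$. This holds for $e=0$. If it holds for $e$, then at most one switch at $e$ occurs below that head, since $e$ is never active again afterwards. The claim for $e+1$ follows.

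A head is born at the answer to a request of level $\infty$, or of level $j$ if it is a switch at $j$. On its way up through the true strategies, a request has its level lowered only at a switch at some $j$, and then to $j$. Therefore:
\begin{itemize}
\item[$(*)$] If $\gamma$ is true and no switch at any $j\leq e$ lies strictly below it, then infinitely many $p_k$ have $\ell_\gamma(p_k)>e$.
\end{itemize}
Let $\beta$ be the last true head of index $e$.

\emph{Case $\mathcal N$.} No stream of $\beta$ has a true main child. So either some $\sigma_0$ waits forever or $\beta$ receives an output $z$. In the first case $v(x)=1$ and $x\notin\Psi(D_w)$. In the second, $v(x)=v(t)=w$ by Lemma~\ref{lem:clear}(ii), so $x\in\Psi(D_w)\setminus D_a$.

\emph{Case $\mathcal M$.} Suppose $\beta$ waits forever in step (1). Then $v(g^*)\geq u_0$, so $F(g)\subseteq\Phi_0(D_{u_0})$ by Lemma~\ref{lem:honor}, while $F(g)\nsubseteq\Phi_1(D_{u_1})$. Thus the hypothesis of the requirement fails. Step (2) is similar, using $v(t_1)=u_1$. Otherwise the main child $\gamma$ is true, and we claim that
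\[
X=\bigcup\{\Phi_0[s]:s\in S_\gamma\cap D_m,\ \ell_\gamma(s)>e\}.
\]
The inclusion $\subseteq$ follows from $(*)$. Conversely, each term on the right lies in $F(p_k)$ for all large $k$. If $\ell_\gamma(p_k)>e$, then $p_k^*=p_k$ and $F(p_k)\subseteq\Phi_0[p_k]\subseteq X$. So $X\leq_eD_m$.

\emph{Case $\mathcal A$.} Each query $(e,i,E)$ gives value $u_{i'}$ to a stage $s$ with $E\subseteq\Phi_{i'}[s]$, for some $i'$. So an infinite wait again refutes the hypothesis, and we may assume that the main child $\gamma$ is true. If there is no switch at $e$ below $\beta$, then
\[
X=\bigcup\{X_e[s]:s\in S_\gamma\cap D_b,\ \ell_\gamma(s)>e\},
\]
by $(*)$ and by Lemma~\ref{lem:basic}(2) applied at the stages $p_k$. So $X\leq_eD_b$.

Suppose instead that there is a switch at $e$, the main child of a stream with slot $(e,q)$. By $(*)$ for this child, the stream stores attempts under infinitely many $p_k$. For these $s=p_k$ we have $E_s\subseteq X$, because $v(t')\geq v_s(t')=c$. The stream never releases an attempt, so step (3) shows that $E_s\subseteq X$ implies $s\in D_q$, for every stored $s$. Therefore
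\[
D_q=\bigcup\{D_q[s]:s\text{ is stored and }E_s\subseteq X\},
\]
and $D_q\leq_eX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
By the $\mathcal N$-requirements, $r\mapsto\deg_e(D_r)$ is an embedding, and the degrees of the original lattice are incomplete. Let $X$ have type $(r,U)$ over the original lattice, with $U\neq\emptyset$, and let $m,c$ be as in Definition~\ref{def:allowed}. Meets of closed elements are closed, so repeated use of the $\mathcal M$-requirements gives $c\in U$.

Suppose $c\leq b^+$, and either $m\leq b$, or $m$ is small and $r\leq b$. We must show that $b\in U$. This is clear if $c\leq b$. Otherwise list $U$ as $u_0=c,u_1,\dots,u_d$ and apply the corresponding $\mathcal A$-requirement. Its second alternative would give $q\leq r\leq b$ with $q\nleq b$. Hence $X\leq_eD_b$.
\end{proof}

\section{\texorpdfstring{Consequences for the $\forall\exists$-theory}{Consequences for the AE-theory}}

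\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the finitely many lattices $R$ with an assignment of $\bar p$ that generates $R$ under joins, the empty join included. We claim that the statement in the theorem holds if and only if, for every such $R$ and every frame on it, some allowed extension with at most $|\bar x|$ new points satisfies $\exists\bar x\,\varphi(\bar p,\bar x)$. This condition is decidable.

If the condition holds, apply Theorem~\ref{thm:find} to the configuration generated by the given degrees $\bar p$. Conversely, suppose the statement holds, and realize a given frame by Theorem~\ref{thm:realize}. The resulting configuration, together with witnesses $\bar x$ in $\D$, is an allowed extension.
\end{proof}

For Theorem~\ref{thm:one}, the degrees in an embedding need not be $\Delta^0_2$, so schemes are not available. Instead we put a frame on a lattice in which joins are free.

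\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $P=\mathcal P\setminus\{1\}$, and let $R$ be the lattice of nonempty downward closed subsets of $P$. Identify $p\in P$ with $\{a\in P:a\leq p\}$. Say that a type $(r,U)$ over $R$ \emph{induces} $\mathcal Q_i$ if $r$ is the lower cover of the new point and $U\cap P$ is the set of elements of $P$ above that point. We claim that some embedding of $\mathcal P$ extends to no $\mathcal Q_i$ if and only if some frame on $R$ has no allowed type that induces a $\mathcal Q_i$. The latter condition is decidable.

Given such a frame, realize it by Theorem~\ref{thm:realize}, restrict to $P$, and send $1$ to $0'_e$. This embedding extends to no $\mathcal Q_i$.

Conversely, fix an embedding and identify $\mathcal P$ with its image. For $x\in\D$ let $V(x)=\{b\in P:x\leq b\}$. Call $x\leq a$ \emph{dense in $a$} if $V(x)$ and $V(a)$ have the same $\low$ members. For $a\in P$ that is $\low$, choose $g(a)$ dense in $a$ with $V(g(a))$ maximal. For other $a\in P$, put $g(a)=a$. Write $a\lhd b$ if $g(a')\leq b$ for all $a'\leq a$ in $P$. If $a\lhd b$ and $a\nleq b$, then $a$ is $\low$ and $b$ is not. It follows that $\lhd$ is transitive. Hence
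\[
Z^+=\{a\in P:a\lhd b\text{ for some }b\in Z\},\qquad L=\Bigl\{Z\in R:\bigvee Z\text{ is }\low\Bigr\}
\]
define a frame on $R$, where $\bigvee Z$ is computed in $\D$.

Let $(p,U)$ be an allowed type with $p\in P$. It suffices to find a degree $x$ that bounds the same elements of $\mathcal P$ as $p$ and has $V(x)=U\cap P$. If $U=\emptyset$, join $p$ with a degree generic below $0'_e$ over $\mathcal P$. Otherwise let $m,c\subseteq P$ be as in Definition~\ref{def:allowed}, and put $g(c)=\bigvee_{a\in c}g(a)$. If $m\notin L$, then $U\cap P=V(\bigvee m\vee g(c))$. In this case join $p$ with a degree generic below $\bigvee m\vee g(c)$ over $\mathcal P$.

If $m\in L$, then $U\cap P=V(p\vee g(c))$. Start with $y=p$ and treat the elements $a\in c$ in turn. Each time we increase $y$ so that $V(y)$ becomes $V(y)\cap V(g(a))$, without bounding any new element of $\mathcal P$. If $y\vee g(a)$ is not $\low$, join $y$ with a degree generic below $y\vee g(a)$ over $\mathcal P\cup\{y\}$. If it is $\low$, apply Lemma~\ref{lem:generic}(2) to $g(a)\leq y\vee g(a)$ and $\mathcal P\cup\{y\}$, and join $y$ with the resulting degree $x'\leq g(a)$. This $x'$ is dense in $a$, so $V(x')=V(g(a))$ by maximality. The final $y$ is the required degree.
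\end{proof}

We end with one example and one obstruction. By \cite{rav}, no right half lies below a left half. This separation does not survive a single join.

\begin{cor}\label{cor:three}
There are three $\Delta^0_2$ degrees each of which is the left half of an Ahmad pair whose right half is the join of the other two.
\end{cor}
\begin{proof}
Take the Boolean algebra with three atoms. Let $L$ consist of $0$ and the atoms, and put $b^+=1$ for every other $b$. Every point of allowed type strictly below an atom is below the opposite coatom. Apply Theorem~\ref{thm:realize}.
\end{proof}

\begin{cor}\label{cor:cap}
If $(a,b)$ is an Ahmad pair of $\Delta^0_2$ degrees, then no nonzero $\Delta^0_2$ degree $c\leq a\vee b$ forms a minimal pair with $b$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:closure} with $N=2$ to the configuration generated by $a,b,c$. By (S4), some side $i$ has $g^0_i(a)<a$. Then $g^0_i(a)\leq b$, so $a\leq b^+$ and hence $c\leq b^+$. Thus $g^0_i(c)$ is below both $b$ and $c$. It is nonzero by (S3).
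\end{proof}

Two steps remain between Theorem~\ref{thm:main} and the full $\forall\exists$-theory. First, the $\Delta^0_2$ hypothesis in Theorem~\ref{thm:find} is used only to build schemes. Corollary~\ref{cor:cap} gives a test of whether it is needed.

\begin{query}
Does Corollary~\ref{cor:cap} fail for arbitrary $\Sigma^0_2$ degrees? If so, what should replace closure operators?
\end{query}

Second, by \cite{klny}, not every frame can be realized with its greatest element sent to $0'_e$.

\begin{query}
Which further obstructions arise for configurations that contain $0'_e$?
\end{query}

\end{document}
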